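\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Fc}{\mathcal F^{(c,\infty)}}
\newcommand{\Finf}{\mathcal F^{(\infty,\infty)}}
\newcommand{\germ}{\widehat{\mathcal M}_{\infty}}
\newcommand{\laur}{(\!(\eta^{-1})\!)}
\newcommand{\Kinf}{K(\!(t^{-1})\!)}
\newcommand{\vs}{\vspace{4mm}}
\renewcommand{\labelenumi}{\roman{enumi})}
\begin{document}

\begin{center}
{\Large\sc A short proof of the formal\\[1mm] stationary phase formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vs

\noindent{\bf 0. Introduction}\vs

Let $K$ be a field of characteristic zero and $\M$ a holonomic
$K[t]\langle\partial_t\rangle$-module. The formal stationary phase
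formula of R. Garc\'{\i}a L\'opez (\cite[\S1]{GL}) says that a natural
map, from the formal germ at infinity of the Fourier transform of $\M$
to the direct sum of the microlocalizations of $\M$, is an isomorphism.
In this note we deduce it from Lagrange interpolation and the snake
lemma. The map is obtained by tensoring $\M$ with an inclusion of rings
$\B\subset\G$ which depends only on the singular set of $\M$. The
quotient $\G/\B$ is the space of Laurent series with coefficients in a
$K[t]$-module on which an equation $f$ of the singular set acts
bijectively. Hence a differential operator whose leading coefficient is
a power of $f$ acts bijectively on $\G/\B$, and the formula follows.\vs

The formula is an analogue of a theorem of G. Laumon on $\ell$-adic
sheaves (\cite{Lau}). Special cases over $\mathbb C$ are in the books of
B. Malgrange (\cite{Mal}) and C. Sabbah (\cite[Ch.~V]{Sa}). The proof in
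\cite{GL} uses the division and flatness theorems for microdifferential
operators, counts dimensions, and separates the summands by their slopes.
This last step relies on a transcendental extension theorem and on the
structure theorem for formal connections. S. Bloch and H. Esnault
(\cite[\S\S2--3]{BE}) obtain a version for meromorphic connections, with
their own local transforms, from Deligne's good lattices and
Grothendieck's theorem on formal cohomology. D. Arinkin
(\cite[\S2.4]{Ari}) derives the formula by adjunction, after constructing
the local Fourier transforms as equivalences of categories. His
comparison with microlocalization (loc.\ cit., \S3.2) uses a cyclic
vector and, again, the division theorem. J. Fang (\cite{Fa}) also shows
that the germ at infinity of the Fourier transform depends only on the
local germs of $\M$; I have not been able to consult his proof.\vs

The proof below uses none of these tools, and it quotes no theorem on
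$\mathcal D$-modules or on formal connections. Inverting an operator
term by term from its leading coefficient is of course classical. The
closest earlier use I know is in \cite[\S2 and proof of
Proposition~3.12]{BE}, where it is applied to series with coefficients in
lattices of a connection and in their quotients. What seems to be new is
to apply it to the quotient of the rings themselves. This treats all
singular points and infinity at once, and neither side of the formula has
to be computed. We do not discuss the slopes of the summands, which the
statement does not involve, nor the Gevrey and $p$-adic variants in
\cite{GL}.\vs

\noindent{\bf 1. Formal stationary phase}\vs

\noindent The definitions are those of \cite{GL}. We fix some notation.
\begin{enumerate}
\item $\W=K[t]\langle\partial_t\rangle$ and
$\V=K[t^{-1}]\langle\partial_t\rangle$. Both are subrings of
$\W[t^{-1}]=K[t,t^{-1}]\langle\partial_t\rangle$. We put $\KK=K\laur$,
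and $t_c=t-c$ for $c\in K$.

\item $\M$ is a holonomic left $\W$-module. Its singular set
$S=Sing(\M)$ is the finite set of points of the affine line over
$\overline K$ near which $\overline K\otimes_K\M$ is not of finite type
over the regular functions. After a finite extension of $K$ we have
$S\subset K$, and we assume this from now on. We put
$f=\prod_{c\in S}(t-c)$. The only property of $\M$ we need is that
\[
\M[f^{-1}]\ \mbox{ is of finite type over }\ K[t,f^{-1}].\tag{$*$}
\]
This holds over $\overline K$ by definition. The generators can be chosen
in $\M$, so it holds over $K$.

\item The Fourier transform $\widehat\M$ is a copy
$\{\widehat m: m\in\M\}$ of $\M$, on which
$K[\eta]\langle\partial_\eta\rangle$ acts by
$\eta\,\widehat m=\widehat{\partial_tm}$ and
$\partial_\eta\widehat m=-\widehat{tm}$.
\end{enumerate}

\noindent{\it The rings.} Let $A$ be a commutative $K$-algebra with a
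$K$-derivation $\partial_t$. We write $A\laur$ for the usual ring of
formal microdifferential operators $\sum_{i\le r}a_i\eta^i$
($a_i\in A$, $r\in\mathbb Z$). Its product is
\[
F\cdot G=\sum_{k\ge0}\frac1{k!}\,(\partial_\eta^kF)(\partial_t^kG),
\]
where the series on the right are multiplied commutatively. The
{\it order} of a series is the largest exponent of $\eta$ occurring in
it. With dots standing for terms of lower order, we have
\begin{equation}\label{symbol}
(a\eta^r+\cdots)\cdot(b\eta^d+\cdots)=ab\,\eta^{r+d}+\cdots.
\end{equation}
If $A$ contains $K[t]$ with its usual derivation, we also have
\begin{equation}\label{comm}
F\cdot t=t\cdot F+\partial_\eta F.
\end{equation}
The ring $A\laur$ contains $\KK$, and it contains
$A\langle\partial_t\rangle$ via $\partial_t\mapsto\eta$. We put
\[
\Fc=K[[t_c]]\laur\quad(c\in K),\qquad \Finf=K[[t^{-1}]]\laur.
\]

\noindent{\it The modules.} The microlocalizations of $\M$ are
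\[
\Fc(\M)=\Fc\otimes_{\W}\M,\qquad
\Finf(\M)=\Finf\otimes_{\V}\M[t^{-1}].
\]
They are $\KK$-vector spaces by left multiplication. Each has a
connection, relative to the derivation
$\partial_{\eta^{-1}}=-\eta^2\partial_\eta$ of $\KK$, given by
\begin{equation}\label{conn}
\nabla(F\otimes m)=-\eta^2\cdot\partial_\eta F\otimes m
+\eta^2\cdot F\otimes tm.
\end{equation}
For $c\in K$ this is left multiplication by $\eta^2\cdot t$, by
(\ref{comm}). The formal germ at infinity of $\widehat\M$ is
$\germ=\KK\otimes_{K[\eta]}\widehat\M$, with the connection
\begin{equation}\label{conn2}
\nabla(\alpha\otimes\widehat m)
=\partial_{\eta^{-1}}(\alpha)\otimes\widehat m
-\alpha\otimes\eta^2\partial_\eta\widehat m
=-\eta^2\partial_\eta\alpha\otimes\widehat m
+\eta^2\alpha\otimes\widehat{tm}.
\end{equation}

We first write $\germ$ and $\Finf(\M)$ as tensor products over $\W$. For
$F\in\Kinf\laur$, let $\deg F$ be the supremum of the exponents of $t$
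occurring in $F$. Put
\[
\G_\infty=\{F\in\Kinf\laur:\deg F<\infty\},\qquad
\B=\G_\infty\cap K[t]\laur.
\]
Neither $\partial_t$ nor $\partial_\eta$ raises degrees, so
$\deg(F\cdot G)\le\deg F+\deg G$ on $\G_\infty$. Thus $\B$ and
$\G_\infty$ are rings, and both contain $\W$ and $\KK$.\vs

\noindent{\bf Proposition:} {\it The maps
$\alpha\otimes\widehat m\mapsto\alpha\otimes m$ and
$F\otimes t^{-n}m\mapsto F\cdot t^{-n}\otimes m$ are isomorphisms}
\[
\germ\cong\B\otimes_{\W}\M,\qquad
\Finf(\M)\cong\G_\infty\otimes_{\W}\M.
\]

\noindent{\it Proof:} Since $\M[t^{-1}]=\W[t^{-1}]\otimes_{\W}\M$, it is
enough to show that the multiplication maps
\[
\KK\otimes_{K[\eta]}\W\longrightarrow\B,\qquad
\Finf\otimes_{\V}\W[t^{-1}]\longrightarrow\G_\infty
\]
are bijective, and to tensor them with $\M$.

For $\alpha\in\KK$ and $n\ge0$, formula (\ref{comm}) shows that
$\alpha\cdot t^n-t^n\cdot\alpha$ has degree less than $n$. Hence
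$\B=\bigoplus_{n\ge0}t^n\cdot\KK=\bigoplus_{n\ge0}\KK\cdot t^n$. Likewise
$\W=\bigoplus_{n\ge0}K[\eta]\cdot t^n$, so the first map is bijective.

We have $\deg F\le n$ if and only if $\deg(F\cdot t^{-n})\le0$. Hence
$\G_\infty=\bigcup_n\Finf\cdot t^n$ and
$\W[t^{-1}]=\bigcup_n\V\cdot t^n$, and both are increasing unions of free
modules of rank one. The second map is therefore the direct limit of the
bijections $\Finf\otimes_{\V}(\V\cdot t^n)\to\Finf\cdot t^n$. $\Box$\vs

\noindent{\bf Theorem} (formal stationary phase, \cite{GL}): {\it Let
$\M$ be a holonomic $\W$-module, and extend $K$ so that it contains
$Sing(\M)$. Then
\[
\Upsilon:\germ\longrightarrow
\bigoplus_{c\in Sing(\M)\cup\{\infty\}}\Fc(\M),\qquad
\alpha\otimes\widehat m\longmapsto(\alpha\otimes m)_c\,,
\]
is an isomorphism of $\KK$-vector spaces with connection.}\vs

\noindent{\it Proof:} The map is $\KK$-linear, and it commutes with the
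connections by (\ref{conn}) and (\ref{conn2}). Put
\[
A=\Kinf\times\prod_{c\in S}K[[t_c]],\qquad
\G=\G_\infty\times\prod_{c\in S}\Fc\ \subset\ A\laur,
\]
and embed $K[t]$ in $A$ and $\B$ in $\G$ diagonally. For any $\W$-module
$\N$, the inclusion $\B\subset\G$ induces a map
\[
\Upsilon_{\N}:\B\otimes_{\W}\N\longrightarrow\G\otimes_{\W}\N.
\]
The proposition identifies $\Upsilon$ with $\Upsilon_{\M}$, so we have to
show that $\Upsilon_{\M}$ is bijective. Put $C=A/K[t]$. Call an operator
$P\in\W$ {\it admissible} if its leading coefficient is a power of $f$,
that is, if $P=f^n\partial_t^d+\sum_{i<d}a_i(t)\partial_t^i$ for some
$n,d\ge0$.\vs

\noindent{\bf Step 1:} {\it Multiplication by $f$ is bijective on $C$.}
\vspace{2mm}

The polynomial $f$ is a unit of $\Kinf$ and generates the maximal ideal
of $K[[t_c]]$ for each $c\in S$. So it acts injectively on $A$, and
$A/fA=K^S$. The snake lemma gives an exact sequence
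\[
0\to\ker(f:C\to C)\to K[t]/(f)\to K^S\to C/fC\to0.
\]
The middle arrow is $g\mapsto(g(c))_{c\in S}$, which is bijective by
Lagrange interpolation.\vs

\noindent{\bf Step 2:} {\it If $P$ is admissible, then
$\Upsilon_{\W/\W P}$ is bijective.}\vspace{2mm}

Let $C\laur$ be the space of all series $\sum_{i\le r}x_i\eta^i$ with
$x_i\in C$. Reducing the coefficients modulo $K[t]$ gives an exact
sequence
\begin{equation}\label{seq}
0\longrightarrow\B\longrightarrow\G\longrightarrow
C\laur\longrightarrow0.
\end{equation}
Indeed, the kernel of the reduction consists of the series whose
coefficients are polynomials of bounded degree, and these form $\B$. The
reduction is onto because $\Kinf=K[t]+K[[t^{-1}]]$, so that every element
of $C$ has a representative in $A$ whose first component has degree
at most $0$.

Through (\ref{seq}), the space $C\laur=\G/\B$ is a right $\W$-module. Let
$f^n\partial_t^d$ be the leading term of $P$. A series of order $\le r$
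in $C\laur$ lifts to one of order $\le r$ in $\G$, so (\ref{symbol})
gives
\[
(x\eta^r+\cdots)\cdot P=f^nx\,\eta^{r+d}+\cdots\qquad(x\in C).
\]
By Step 1, right multiplication by $P$ is therefore injective on
$C\laur$. It is also surjective. Given $Y$ of order $\le r+d$, Step 1
lets us choose $x_r,x_{r-1},\dots\in C$ successively so that
$Y-(x_r\eta^r+\dots+x_j\eta^j)\cdot P$ has order less than $j+d$ for each
$j\le r$. If $X=\sum_{j\le r}x_j\eta^j$, then $Y-X\cdot P$ has order less
than $j+d$ for all $j\le r$, so it is zero.

Thus right multiplication by $P$ is an endomorphism of the sequence
(\ref{seq}) which is bijective on $C\laur$. By the snake lemma the map
$\B/\B P\to\G/\G P$ is bijective, and this map is
$\Upsilon_{\W/\W P}$.\vs

\noindent{\bf Step 3:} {\it $\Upsilon_{\M}$ is bijective.}\vspace{2mm}

The ring $R=K[t,f^{-1}]$ is Noetherian, so property $(*)$ passes to
submodules. Let $\N$ be a $\W$-module satisfying $(*)$ and let $m\in\N$.
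The increasing chain of $R$-submodules $\sum_{i<d}R\,\partial_t^im$ of
$\N[f^{-1}]$ is stationary. Hence
$\partial_t^dm=\sum_{i<d}r_i\,\partial_t^im$ in $\N[f^{-1}]$, for some
$d$ and some $r_i\in R$. Multiplying by a large power of $f$, we get an
admissible operator which kills $m$ in $\N$. So $\N$ is a quotient of a
direct sum of modules $\W/\W P$ with $P$ admissible, one for each element
of a generating set of $\N$.

As $\M$ is finitely generated, there is a surjection $\LL_0\to\M$ where
$\LL_0$ is a finite direct sum of this kind. If $P$ is admissible of
order $d$, then $(\W/\W P)[f^{-1}]$ is generated over $R$ by the classes
of the $\partial_t^i$ with $i<d$. Hence $\LL_0$ satisfies $(*)$, and so
does the kernel of $\LL_0\to\M$. Applying the previous paragraph to this
kernel, we obtain an exact sequence
\[
\LL_1\longrightarrow\LL_0\longrightarrow\M\longrightarrow0
\]
in which both $\LL_0$ and $\LL_1$ are direct sums of modules $\W/\W P$
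with $P$ admissible. Tensor products commute with direct sums, so
$\Upsilon_{\LL_0}$ and $\Upsilon_{\LL_1}$ are bijective by Step 2. By
right exactness, $\Upsilon_{\M}$ is the map they induce on cokernels, so
it is bijective as well. $\Box$\vs

\noindent{\it Remarks:} i) The extension of $K$ serves only to index the
summands by rational points. Without extending $K$, take any non-zero
$f\in K[t]$ for which $(*)$ holds. Replace the rings $K[[t_c]]$ by the
completions $\widehat{\mathcal O}_x$ of $K[t]$ at the closed points $x$
where $f$ vanishes. Then $f$ still acts injectively on $A$, and
$K[t]/(f)\to A/fA$ is bijective by the Chinese remainder theorem. The
rest of the proof is unchanged and gives
\[
\germ\ \cong\ \Finf(\M)\ \oplus\
\bigoplus_x\ \widehat{\mathcal O}_x\laur\otimes_{\W}\M.
\]

ii) The summand at infinity accounts for the difference between $\B$ and
the larger ring $K[t]\laur$. Suppose that $S\neq\emptyset$, and omit the
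first factor of $A$ and of $\G$. The kernel in (\ref{seq}) becomes
$K[t]\laur$, and the same three steps give
\[
K[t]\laur\otimes_{\W}\M\ \cong\ \bigoplus_{c\in S}\Fc(\M).
\]

\begin{footnotesize}
\begin{thebibliography}{9}

\bibitem{Ari} D. Arinkin, {\it Fourier transform and middle convolution
for irregular $\mathcal D$-modules}, arXiv:0808.0699 (2008).

\bibitem{BE} S. Bloch and H. Esnault, {\it Local Fourier transforms and
rigidity for $\mathcal D$-modules}, Asian J. Math. 8 (2004), 587--605.
Cited with the numbering of arXiv:math/0312343.

\bibitem{Fa} J. Fang, {\it The principle of stationary phase for the
Fourier transform of $D$-modules}, Pacific J. Math. 254 (2011), 117--128.

\bibitem{GL} R. Garc\'{\i}a L\'opez, {\it Microlocalization and
stationary phase}, Asian J. Math. 8 (2004), 747--768;
arXiv:math/0307366.

\bibitem{Lau} G. Laumon, {\it Transformation de Fourier, constantes
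d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES
65 (1987), 131--210.

\bibitem{Mal} B. Malgrange, {\it \'Equations diff\'erentielles \`a
coefficients polynomiaux}, Progress in Mathematics 96, Birkh\"auser,
1991.

\bibitem{Sa} C. Sabbah, {\it D\'eformations isomonodromiques et
vari\'et\'es de Frobenius}, EDP Sciences and CNRS \'Editions, 2002.

\end{thebibliography}
\end{footnotesize}

\end{document}
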